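\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RCA}{\ensuremath{\mathbf{RCA_0}}}
\newcommand{\WKL}{\ensuremath{\mathbf{WKL_0}}}
\newcommand{\CADS}{\ensuremath{\mathbf{CADS}}}
\newcommand{\COH}{\ensuremath{\mathbf{COH}}}
\newcommand{\CRT}{\ensuremath{\mathbf{CRT^2_2}}}
\newcommand{\OPT}{\ensuremath{\mathbf{OPT}}}
\newcommand{\AST}{\ensuremath{\mathbf{AST}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{On Cohesiveness without Noncomputable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a model of $\Sigma_1$ induction in which every infinite computable linear order has an infinite computable stable suborder.  So, over \RCA, the cohesive ascending descending sequence principle does not imply that there is a noncomputable set.  Nor does it imply the omitting partial types principle, even with the help of weak K\"onig's lemma.  This answers a question of Hirschfeldt, Shore, and Slaman.  The method is to add arbitrarily short $\Delta_2$ cuts to a model without making the standard cut $\Sigma_3$.
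\end{abstract}

\maketitle

\section{Introduction}

When a theorem has a computable instance with no computable solution, we expect it to imply, over \RCA, that noncomputable sets exist.  Usually it does, because the argument that the instance is hard can be carried out with $\Sigma_1$ induction.  When that argument needs more induction, the implication is in doubt, and only a nonstandard model could refute it.

The cohesive ascending descending sequence principle, \CADS, is such a case.  It says that every infinite linear order has a suborder of type $\omega$, $\omega^*$, or $\omega+\omega^*$.  Lerman \cite{lerman} built a computable order with no computable suborder of these types.  Hirschfeldt and Shore \cite{hs} introduced the principle and showed that, given $B\Sigma_2$, it is equivalent to the existence of cohesive sets, \COH.  Hirschfeldt, Shore, and Slaman \cite{hss} showed that \COH{} implies the omitting partial types principle \OPT, which amounts to the existence of hyperimmune degrees.  They asked whether \CADS{} implies \OPT{} over \RCA{} alone \cite[Question 7.2]{hss}.  Their preceding question, on the atomic model theorem, was answered by Patey \cite{patey} with a standard model.  No standard model can help with this one, and to our knowledge it has remained open.

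In this paper we show that the answer is no, and that \CADS{} does not even imply the existence of a noncomputable set: it holds in the computable sets of some model of $I\Sigma_1$.  Thus Lerman's theorem is provable in $B\Sigma_2$ but not in $I\Sigma_1$.  We also show that $\WKL+\CADS+\neg\OPT$ is $\Pi^1_1$ conservative over \RCA.  The result does not extend to the next stronger principle, the cohesive Ramsey theorem \CRT, which we prove does imply \OPT.

Our method comes from Towsner \cite{towsner}, who showed that any subset of a countable model of \RCA{} can be made into a limit, kept ``at arm's length'' from the induction axioms.  His forcing separates a finite approximation, which absorbs all the work of preserving $I\Sigma_1$, from commitments about the limit, which are chosen from outside the model.  We use this to add sequences converging to cuts.  Such a sequence can steer a computation toward a gap in a linear order, provided the order has enough disjoint infinite intervals.  To guarantee those intervals we add a second kind of commitment, which keeps the standard cut from becoming $\Sigma_3$.

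The nearest earlier result is due to Fiori-Carones, Ko{\l}odziejczyk, and Kowalik \cite{fkk}.  Over the weaker theory $\mathbf{RCA_0^*}$, they showed that several consequences of Ramsey's theorem can hold in the computable sets of a model, although \COH{} never does.  Their argument depends on the failure of $I\Sigma_1$.  With $I\Sigma_1$ present, Chong, Slaman, and Yang \cite{csy} found a model in which the stable Ramsey theorem has low solutions, which it lacks in the standard model.  The idea of turning a $\Delta_2$ cut into an order of type $\omega+\omega^*$ appears in work of Chong, Lempp, and Yang \cite{cly}.

\section{Definitions}

We refer to \cite{simpson} for second-order arithmetic.  A model is a pair $\fM=(M,\cM)$ with $\cM\subseteq\mathcal{P}(M)$, and $\omega$ is the set of standard numbers.  An \emph{$\omega$-extension} of $\fM$ has the same numbers and possibly more sets.  The words \emph{finite}, \emph{infinite}, and \emph{almost all} are understood in the sense of the model, so an infinite set is one unbounded in $M$.  Formulas may contain parameters.  In particular, the computable sets of $M$ are the sets which are $\Delta_1$ with number parameters.  We call $\fM$ \emph{topped} if all its sets are computable from a single $X\in\cM$.

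\begin{definition}
An infinite subset $H$ of a linear order is \emph{stable} if each element of $H$ has finitely many predecessors in $H$ or finitely many successors in $H$.
\begin{itemize}
\item \CADS{} says that every infinite linear order has a stable subset.
\item \CRT{} says that for every $f:[\mathbb{N}]^2\to2$ there is an infinite $H$ such that, for each $x\in H$, the value $f(x,y)$ is the same for almost all $y\in H$.
\item \COH{} says that for every sequence of sets $R_i$ there is an infinite $C$ which, for each $i$, is almost contained in $R_i$ or in its complement.
\end{itemize}
\end{definition}

The version of \CADS{} in \cite{hs} also asks that $H$ be discrete.  This makes no difference.  Discreteness can fail only if there is a greatest element with finitely many predecessors, or a least element with finitely many successors.  Deleting this element together with those finitely many others leaves an order of type $\omega^*$ or $\omega$.

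\begin{theorem}[Hirschfeldt and Shore \cite{hs}]\label{thm:hs}
Over \RCA, \COH{} implies \CRT{} and \CRT{} implies \CADS.  Over $\RCA+B\Sigma_2$ the three are equivalent.
\end{theorem}

The principle \OPT{} and the atomic model theorem with subenumerable types, \AST, are statements of model theory.  We use them only through the following characterizations.

\begin{theorem}[Hirschfeldt, Shore, and Slaman \cite{hss}]\label{thm:hss}
Over \RCA:
\begin{itemize}
\item \OPT{} holds iff for every $X$ there is a function not dominated by any $X$-computable function,
\item \AST{} holds iff for every $X$ there is a set not computable from $X$,
\item \COH{} implies \OPT.
\end{itemize}
\end{theorem}

So both \OPT{} and \AST{} fail in every topped model.

Given $G\subseteq M$, we write $\fM[G]$ for the $\omega$-extension consisting of the sets which are $\Delta_1$ in $G$ and parameters from $\fM$.  We use the following result of Friedman; see \cite[Section IX.1]{simpson}.

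\begin{lemma}\label{lem:friedman}
Let $\fM\vDash\RCA$, and suppose induction holds for $\Sigma_1$ formulas with parameters from $\fM$ and $G$.  Then $\fM[G]\vDash\RCA$, and every $\Sigma_1$ formula over $\fM[G]$ is equivalent to one of these formulas.
\end{lemma}

In the same way, the computable sets of a model of $I\Sigma_1$ form a model of \RCA, and so do the $X$-computable sets when $I\Sigma_1$ holds relative to $X$.

\section{Small Gaps}

A set $S$ is \emph{convergent} if, for each $i$, the truth value of $(i,s)\in S$ is the same for almost all $s$.  We then write $\lim S$ for the set of $i$ such that $(i,s)\in S$ for almost all $s$.

\begin{theorem}[Towsner \cite{towsner}]\label{thm:towsner}
If $\fM$ is a countable model of \RCA{} and $W$ is any subset of $M$, then some $\omega$-extension of $\fM$ satisfies \RCA{} and contains a convergent $S$ with $\lim S=W$.
\end{theorem}

The limits we want are cuts, and we need to control what else becomes definable when they are added.

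\begin{definition}
A bounded function $c:M\to M$ \emph{converges to a gap} if for each $i\in M$, either $c(s)>i$ for almost all $s$ or $c(s)<i$ for almost all $s$.

A model $\fM$ has \emph{small gaps} if for every nonstandard $b$, some function in $\cM$ with values below $b$ converges to a gap.

A model $\fM$ has \emph{overspill} if every $\Sigma_3$ formula which holds of all standard numbers also holds of some nonstandard number.
\end{definition}

If $c$ converges to a gap then $\lim\{(i,s)\mid c(s)>i\}$ is a proper cut, and $B\Sigma_2$ fails because $c$ takes each value only finitely often.  Having small gaps is preserved in $\omega$-extensions.  Overspill need not be.  Note that a model with overspill is nonstandard.

Our main tool says that the two properties can be had together.

\begin{theorem}\label{thm:tool}
Let $\fM$ be a countable model of \RCA{} with overspill.  Then there is a $G$ such that $\fM[G]$ is a model of \RCA{} with overspill and small gaps.
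\end{theorem}

We prove this first, and then repeat the argument in a setting where $G$ is computable.

\subsection{Adding a Set}

Fix $\fM$ as in the theorem and a nonstandard $a\in M$.  The generic $G$ will be a function from $M$ to the binary strings of length $a$.  A \emph{precondition} is a triple $p=(\sigma^p,\rho^p,d^p)$ coded in $M$, where:
\begin{itemize}
\item $\sigma^p$ is a finite sequence of binary strings of length $a$,
\item $\rho^p$ is a binary string,
\item $|\rho^p|\leq d^p\leq a$.
\end{itemize}
The \emph{norm} of $p$ is $\|p\|=d^p-|\rho^p|$, and $p$ is a \emph{condition} if its norm is nonstandard.  We write $q\preceq p$ if:
\begin{itemize}
\item $\sigma^q$ extends $\sigma^p$, and each new entry of $\sigma^q$ extends $\rho^p$,
\item $\rho^q$ extends $\rho^p$,
\item $d^q\leq d^p$.
\end{itemize}
We write $q\preceq_0p$ if, in addition, $\rho^q=\rho^p$ and $d^q=d^p$.  The preconditions and both orderings are computable in $M$, though the set of conditions need not be definable.

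Here $\sigma^p$ is an initial segment of $G$, and $\rho^p$ commits the first bits of all later values.  These parts, and the use of $\preceq_0$, follow \cite{towsner}.  There only a standard number of limits is fixed at any stage; doing the same here would make $\omega$ the set of bits which converge, a $\Sigma_2$ set.  We instead let $\rho^p$ have nonstandard length, and use $d^p$ to limit how far it may grow.  The number $d^p$ places no restriction on the values of $G$.

Let $\phi$ be a $\Sigma_1$ sentence $\exists v\,\theta(v,G)$, with $\theta$ bounded and with parameters from $\fM$.  We write $\sigma\Vdash\phi$ if there is a $v<|\sigma|$ such that $\sigma$ answers every query about $G$ made in evaluating $\theta(v,G)$, and the answers make $\theta(v,G)$ true.  This relation is $\Delta_1$ in $\fM$, uniformly in the number parameters of $\phi$, and is preserved when $\sigma$ is extended.  If all initial segments of $G$ are coded in $M$, then $\phi$ is true exactly when one of them forces it.

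\begin{definition}
Let $\psi$ be a $\Pi_2$ sentence $\forall u\,\phi(u)$, where $\phi$ is $\Sigma_1$, and let $p$ be a precondition.
\begin{itemize}
\item $p$ \emph{secures} $\psi$ if for every $u$ and every precondition $q\preceq p$ there is an $r\preceq_0q$ with $\sigma^r\Vdash\phi(u)$.
\item $p$ \emph{refutes} $\psi$ if there is a $u$ such that no $r\preceq_0p$ has $\sigma^r\Vdash\phi(u)$.
\end{itemize}
\end{definition}

Because the first clause ranges over all preconditions, rather than over conditions, securing is a $\Pi_2$ relation in $\fM$.  The next lemma shows that nothing is lost by this.

\begin{lemma}\label{lem:halving}
If $p$ is a condition and no condition $q\preceq p$ secures $\psi$, then some condition $q\preceq p$ refutes $\psi$.
\end{lemma}
\begin{proof}
Let $p'=(\sigma^p,\rho^p,|\rho^p|+\lfloor\|p\|/2\rfloor)$.  This is a condition below $p$, so it does not secure $\psi$.  Hence some precondition $q'\preceq p'$ refutes $\psi$.  Whether a precondition refutes $\psi$ does not depend on its last coordinate, so $q=(\sigma^{q'},\rho^{q'},d^p)$ also refutes $\psi$.  We have $q\preceq p$ and $\|q\|\geq\|p\|/2$, so $q$ is a condition.
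\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tool}]
We build a sequence of conditions $p_0\succeq p_1\succeq\cdots$ indexed by $\omega$, starting with $p_0=(\emptyset,\emptyset,a)$.  There are countably many requirements, and we attend to each of them at infinitely many stages.  In the following list $p$ is the current condition, and we do nothing if the stated hypothesis fails.
\begin{enumerate}
\item For $t\in M$: pass to a $q\preceq_0p$ with $|\sigma^q|\geq t$.
\item For a $\Sigma_1$ formula $\phi(x)$: if there are $x$ and $q\preceq_0p$ with $\sigma^q\Vdash\phi(x)$, choose such a pair with $x$ least, and pass to $q$.
\item For a nonstandard $n$: if $\|p\|>n$, lower $d^p$ to $|\rho^p|+n$.
\item For a binary string $\gamma$ coded in $M$: if $|\gamma|>|\rho^p|$, append the bit $1-\gamma(|\rho^p|)$ to $\rho^p$.
\item For a $\Pi_2$ sentence $\psi$: if no condition below $p$ secures $\psi$, pass to a condition which refutes $\psi$.
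\item For a $\Pi_2$ formula $\psi(n,w)$: if there are a nonstandard $n$, a $w$, and a precondition $q\preceq p$ with $\|q\|\geq n$ which secures $\psi(n,w)$, pass to such a $q$.
\end{enumerate}
The least $x$ in (2) exists by $I\Sigma_1$ in $\fM$, and (5) is possible by Lemma \ref{lem:halving}.  Every step leaves the norm nonstandard.  Let $G=\bigcup_i\sigma^{p_i}$.  By (1), $G$ is total and its initial segments are coded in $M$.  Moreover, for each $p$ in the sequence,
\begin{equation}\tag{$*$}
\text{if }\sigma^p\subseteq\sigma\subseteq G\text{ and $\sigma$ is finite, then }(\sigma,\rho^p,d^p)\preceq_0p.
\end{equation}

We first check induction.  Suppose the $\Sigma_1$ formula $\phi(x)$ is true of some $x$, and consider a stage where (2) is attended to for $\phi$.  By $(*)$, every $x$ satisfying $\phi$ is among the candidates at this stage.  The least candidate is forced to satisfy $\phi$, so it is the least $x$ which does.  The least number principle for $\Sigma_1$ formulas implies $\Sigma_1$ induction, so $\fM[G]\vDash\RCA$ by Lemma \ref{lem:friedman}.

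Next we check that there are small gaps.  Given a nonstandard $b$, choose a nonstandard $n$ with $2^n\leq b$.  By (3) there is a $p$ in the sequence with $\|p\|\leq n$.  Let $c(s)<2^{\|p\|}$ be the number whose binary digits, starting from the most significant, are the bits of $G(s)$ in positions $|\rho^p|,\ldots,d^p-1$.  Fix $i<2^{\|p\|}$, and let $\gamma$ be the string of length $d^p$ obtained by appending the $\|p\|$ digits of $i$ to $\rho^p$.  Every later condition $q$ has $\rho^p\subseteq\rho^q$ and $|\rho^q|<d^p$.  So by (4) there is a later $q$ such that $\rho^q$ and $\gamma$ disagree, and their first disagreement is in one of the positions read by $c$.  For $s\geq|\sigma^q|$ the string $G(s)$ extends $\rho^q$, so these values $c(s)$ are all greater than $i$ or all less than $i$.  Larger $i$ exceed every value of $c$.  Hence $c$ converges to a gap.

It remains to check overspill.  For any $\Pi_2$ sentence $\psi$ and any $i$, we have:
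\begin{itemize}
\item[(A)] if $p_i$ secures $\psi$ then $\psi$ is true,
\item[(B)] if $\psi$ is true then some condition below $p_i$ secures $\psi$.
\end{itemize}
For (A), write $\psi$ as $\forall u\,\phi(u)$ and fix $u$.  At some later stage we attend to (2) for $\phi(u)$, regarded as a formula in a dummy variable.  The hypothesis of (2) then holds, so $\phi(u)$ is forced.  For (B), if no condition below $p_i$ secures $\psi$ then by (5) a later condition refutes $\psi$, and $\psi$ is false by $(*)$.

By Lemma \ref{lem:friedman}, a $\Sigma_3$ formula over $\fM[G]$ can be written as $\exists w\,\psi(n,w)$, where $\psi$ is $\Pi_2$ in $G$ and parameters from $\fM$.  Suppose it holds of every standard $n$.  Let $i$ be a stage where (6) is attended to for $\psi$, and let $\chi(n)$ say:
\begin{quote}
There are a $w$ and a precondition $q\preceq p_i$ such that $\|q\|\geq n$ and $q$ secures $\psi(n,w)$.
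\end{quote}
This is a $\Sigma_3$ formula over $\fM$.  It holds of every standard $n$ by (B), since conditions have nonstandard norm.  As $\fM$ has overspill, it holds of a nonstandard $n$.  Therefore $p_{i+1}$ secures $\psi(n,w)$ for some $w$ and some nonstandard $n$, and this sentence is true by (A).
\end{proof}

\subsection{Passing to a Cut}

To dispense with the parameter $G$, we fix in advance a sequence which follows every possible commitment for a long time.  Commitments are then made by deciding where the model ends.  The resulting cut is generic in much the sense studied by Kaye and Wong \cite{kw}.

A proper cut $I$ in a model $N$ of Peano arithmetic is \emph{semiregular} if $E\cap I$ is bounded in $I$ whenever $E$ is a finite set of $N$ with $|E|\in I$.  By a theorem of Kirby and Paris \cite{kp}, such a cut is closed under the primitive recursive functions and satisfies $I\Sigma_1$; see also \cite[Section IX.3]{simpson}.

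\begin{theorem}\label{thm:cut}
Every countable nonstandard model $N$ of Peano arithmetic has a cut $I\vDash I\Sigma_1$ whose computable sets form a model with overspill and small gaps.
\end{theorem}
\begin{proof}
Work in $N$ and fix a nonstandard $a$.  Let $F_0(x)=x+1$ and $F_{j+1}(x)=F_j^{x+2}(x)$, where the exponent denotes iteration.  We define a tree of intervals.  The root is $[a,F_a(a))$ and has depth $0$.  A node of depth $k<a$ has the form $[x,F_{j+1}(x))$ with $j=a-k-1$, and its children are the intervals
\[[F_j^i(x),F_j^{i+1}(x))\qquad(i<x+2),\]
which partition it.  The nodes of depth $a$ are singletons.  We write a node as $\tau=[l(\tau),r(\tau))$.  Its \emph{address} $\rho(\tau)$ is a binary string whose length is its depth: the root has the empty address, and the address of the $i$-th child of $\tau$ is $\rho(\tau)$ followed by the parity of $i$.

For $y$ in the root, let $G(y)$ be the address of the node of depth $a$ containing $y$.  For other $y$, let $G(y)$ be a string of $a$ zeros.  Then $G(y)$ extends $\rho(\tau)$ whenever $y\in\tau$.  Also, $G(y)$ is a primitive recursive function of $a$ and $y$.  Indeed, the table of values $\min(F_j(x),y+1)$ for $x\leq y+1$ can be computed by recursion on $j$, and these tables suffice to locate $y$ at every depth.

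A precondition is now a pair $p=(\tau^p,d^p)$, where $\tau^p$ is a node with address $\rho^p$ and $|\rho^p|\leq d^p\leq a$.  Norms and conditions are defined as before.  We put $q\preceq p$ if $\tau^q$ is $\tau^p$ or one of its descendants, and $d^q\leq d^p$.  Let $\psi$ be $\forall u\exists v\,\theta(u,v)$, with $\theta$ bounded and with parameters from $N$.  We say that $p$ \emph{refutes} $\psi$ if
\[N\vDash\exists u<l(\tau^p)\,\forall v<r(\tau^p)\,\neg\theta(u,v),\]
and that $p$ \emph{secures} $\psi$ if no precondition $q\preceq p$ refutes $\psi$.  Refuting again does not depend on $d^p$, so Lemma \ref{lem:halving} holds with the same proof.

Starting from the root, with $d=a$, we build a descending sequence of conditions $p_i=(\tau_i,d_i)$.  We keep requirements (3)--(6), with two changes.  In (4) we append the required bit by passing to a child of that parity.  In (6) we also demand that $w<l(\tau^q)$.  Requirements (1) and (2) are replaced by the following.
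\begin{itemize}
\item[($1'$)] For a finite set $E$ of $N$: if $|E|\leq l(\tau^p)$, pass to a child of $\tau^p$ which is disjoint from $E$ and is not the first child.
\end{itemize}
There is such a child because $\tau^p$ has $l(\tau^p)+2$ children.

Let $I$ be the set of $y$ such that $y<l(\tau_i)$ for some $i$.  By ($1'$) the left endpoints increase infinitely often, so $I$ is a cut containing all of them, and in particular containing $a$.  It lies below every $r(\tau_i)$, and so each $\tau_i$ contains almost all elements of $I$.  If $|E|\in I$ then ($1'$) gives a $\tau_i$ disjoint from $E$, and $l(\tau_i)$ bounds $E\cap I$.  Hence $I$ is semiregular.  Applying ($1'$) to singletons shows that
\begin{equation}\tag{$**$}
\text{if }z<r(\tau_i)\text{ for every }i,\text{ then }z\in I.
\end{equation}

Since $I$ satisfies $I\Sigma_1$ and contains $a$, the restriction of $G$ to $I$ is computable in $I$.  For each $i$, the string $G(y)$ extends $\rho(\tau_i)$ for almost all $y\in I$.  So (3) and (4) give small gaps exactly as in the proof of Theorem \ref{thm:tool}.

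Now let $\psi$ have parameters in $I$.  We check (A) and (B), with truth meaning truth in $I$.  Bounded formulas are absolute between $I$ and $N$.  Suppose $p_i$ secures $\psi$, and let $u\in I$.  For all large $j$ we have $u<l(\tau_j)$, and $p_j$ does not refute $\psi$.  So the least $v\in N$ with $\theta(u,v)$ exists and is below every $r(\tau_j)$.  By $(**)$ it belongs to $I$, which proves (A).  If no condition below $p_i$ secures $\psi$, then by (5) some $p_j$ refutes $\psi$.  This gives a $u\in I$ with no witness below $r(\tau_j)$, and so none in $I$, which proves (B).

Finally, suppose $I\vDash\exists w\,\psi(n,w)$ for every standard $n$, and let $i$ be a stage where (6) is attended to for $\psi$.  Define $\chi(n)$ as before, adding the clause $w<l(\tau^q)$.  Given a standard $n$ and a witness $w\in I$, choose $j\geq i$ with $w<l(\tau_j)$.  Applying (B) at $j$ shows that $\chi(n)$ holds.  By induction in $N$, $\chi$ cannot define $\omega$, so it holds of a nonstandard number.  Thus $p_{i+1}$ secures $\psi(n,w)$ for some nonstandard $n\leq a$ and some $w<l(\tau_{i+1})$.  Both numbers are in $I$, and $I\vDash\psi(n,w)$ by (A).
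\end{proof}

\section{Computable Stable Suborders}

In the models of the previous section, stable subsets can be found without adding any further sets.

\begin{lemma}\label{lem:criterion}
Every model of \RCA{} with overspill and small gaps satisfies \CADS.
\end{lemma}
\begin{proof}
Let $(L,<_L)$ be an infinite linear order in the model.  By an interval we mean an open interval with endpoints in $L\cup\{-\infty,+\infty\}$.  If some infinite interval is stable, we are done.  Otherwise every infinite interval contains a point which divides it into two infinite intervals.

By induction outside the model, the following then holds for every standard $n$: there is a finite sequence of endpoints determining intervals
\[U_0<_LU_1<_L\cdots<_LU_{n-1}\]
such that for all $i<n$ and all $t$, some element of $U_i$ is numerically greater than $t$.  This is a $\Sigma_3$ property of $n$, so it holds of some nonstandard $b$.  Fix such intervals $U_i$ for $i<b$, and a function $c$ with values below $b$ which converges to a gap.

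Let $h(0)$ be the numerically least element of $U_{c(0)}$, and let $h(s+1)$ be the numerically least element of $U_{c(s+1)}$ exceeding $h(s)$.  Each search succeeds because every $U_i$ is infinite.  So \RCA{} proves that $h$ is total, and since $h$ is increasing its range $H$ is an infinite set in the model.

Let $x=h(s)$ and $i=c(s)$, so that $x\in U_i$.  If $c(t)>i$ for almost all $t$, then $h(t)>_Lx$ for almost all $t$, and $x$ has finitely many predecessors in $H$.  Otherwise $c(t)<i$ for almost all $t$, and $x$ has finitely many successors in $H$.  Hence $H$ is stable.
\end{proof}

\begin{theorem}\label{thm:computable}
There is a model of $I\Sigma_1$ whose computable sets satisfy $\RCA+\CADS$.  In particular, $\RCA+\CADS$ proves neither \AST{} nor \OPT.
\end{theorem}
\begin{proof}
Combine Theorem \ref{thm:cut}, Lemma \ref{lem:criterion}, and Theorem \ref{thm:hss}.
\end{proof}

\begin{theorem}\label{thm:topped}
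Every countable topped model of \RCA{} with overspill has a topped $\omega$-extension satisfying $\RCA+\CADS$.  Consequently $\RCA+\CADS+\neg\AST$ is $\Pi^1_1$ conservative over \RCA.
\end{theorem}
\begin{proof}
If $\fM$ is topped by $X$, then the model $\fM[G]$ of Theorem \ref{thm:tool} is topped by $X\oplus G$, and it satisfies \CADS{} by Lemma \ref{lem:criterion}.

Suppose $\RCA\not\vdash\forall X\,\Theta(X)$, where $\Theta$ is arithmetic.  Then there is a countable recursively saturated structure $(M,X)$ satisfying $I\Sigma_1$ relative to $X$ together with $\neg\Theta(X)$.  By recursive saturation, no formula defines $\omega$ in $(M,X)$.  So the $X$-computable sets form a topped model of \RCA{} with overspill.  The sentence $\neg\Theta(X)$ remains true in the $\omega$-extension given by the first part.
\end{proof}

\begin{remark}\ 
\begin{itemize}
\item By Theorems \ref{thm:hs} and \ref{thm:hss}, the computable sets of a model of $B\Sigma_2$ never satisfy \CADS.  So $B\Sigma_2$ proves that some infinite computable linear order has no computable stable subset, while $I\Sigma_1$ does not.
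\item The computable sets of a nonstandard model of Peano arithmetic have overspill.  So every countable such model, including every countable nonstandard model of true arithmetic, is the first-order part of a topped model of $\RCA+\CADS$.
\end{itemize}
\end{remark}

A model of \WKL{} cannot be topped, but it can still fail \OPT.  For this we combine the hyperimmune-free basis argument of Jockusch and Soare \cite{js} with the overspill argument above.

\begin{lemma}\label{lem:path}
Let $\fM$ be a countable topped model of \RCA{} with overspill, and let $T\in\cM$ be an infinite binary tree.  Then $T$ has a path $P$ such that $\fM[P]$ is a model of \RCA{} with overspill, and every function in $\fM[P]$ is bounded everywhere by a function in $\fM$.
\end{lemma}
\begin{proof}
We use Harrington's forcing, whose conditions are the infinite subtrees of $T$ in $\cM$.  There is a countable family of dense sets such that any descending sequence $T_0\supseteq T_1\supseteq\cdots$ meeting them all has a common path $P$ with $\fM[P]\vDash\RCA$ \cite[Section IX.2]{simpson}.  We interleave two more families of requirements, again attending to each infinitely often.

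For a $\Sigma_1$ formula $\phi$, say that a tree $S$ \emph{secures} $\forall u\,\phi(u)$ if for each $u$ there is an $\ell$ such that every $\sigma\in S$ of length $\ell$ has $\sigma\Vdash\phi(u)$.  If $S$ does not secure this sentence, then for some $u$ the set $\{\sigma\in S\mid\sigma\not\Vdash\phi(u)\}$ is an infinite tree.  The first family of requirements is to pass to such a subtree whenever the current tree fails to secure a given $\Pi_2$ sentence.  It follows that a $\Pi_2$ sentence is true of $P$ exactly when it is secured by $T_i$ for all large $i$.

The second family has one requirement for each $\Pi_2$ formula $\psi(n,w)$: if possible, pass to an infinite subtree which secures $\psi(n,w)$ for some $w$ and some nonstandard $n$.  Suppose this is attended to at stage $i$, and that $\fM[P]\vDash\exists w\,\psi(n,w)$ for every standard $n$.  Let $X$ be a top for $\fM$, and let $\chi(n)$ say that there are a $w$ and an index for a total $X$-computable characteristic function of an infinite subtree of $T_i$ which secures $\psi(n,w)$.  Everything after the initial existential quantifiers is $\Pi_2$, so $\chi$ is $\Sigma_3$.  It holds of every standard $n$, and hence of a nonstandard one.  So the requirement is acted on, and $\fM[P]$ has overspill.

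Lastly, let $f$ be a function in $\fM[P]$.  Write its totality as $\forall u\,\phi(u)$, where a witness to the $\Sigma_1$ formula $\phi(u)$ codes, and so bounds, the value $f(u)$.  Some $T_i$ secures this sentence.  Let $\ell(u)$ be the least length at which every string in $T_i$ forces $\phi(u)$.  Then $\ell$ is a function in $\fM$, and $f(u)\leq\ell(u)$ for all $u$.
\end{proof}

\begin{theorem}\label{thm:wkl}
The theory $\WKL+\CADS+\neg\OPT$ is $\Pi^1_1$ conservative over \RCA.  It has a model in which every function is bounded by a computable function.
\end{theorem}
\begin{proof}
Let $\fM_0$ be a countable topped model of \RCA{} with overspill and small gaps.  Apply Lemma \ref{lem:path} repeatedly to obtain a chain of topped models $\fM_0\subseteq\fM_1\subseteq\cdots$, arranging that every infinite binary tree in the union receives a path.  The union satisfies \WKL.  It has small gaps because $\fM_0$ does, and it has overspill because the parameters of any one formula lie in some $\fM_n$.  So it satisfies \CADS.  By induction on $n$, every function in $\fM_n$ is bounded by one in $\fM_0$, so \OPT{} fails in the union.

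For conservation, take $\fM_0$ to be the model $\fM[G]$ in the proof of Theorem \ref{thm:topped}.  For the second claim, take the model given by Theorem \ref{thm:cut}.
\end{proof}

\section{When Hyperimmune Functions Must Exist}

We give two results which limit those of the previous section.  The first shows that linear orders cannot be replaced by arbitrary colorings.  It strengthens the implication from \COH{} to \OPT.

\begin{theorem}\label{thm:crt}
Over \RCA, \CRT{} implies \OPT.
\end{theorem}
\begin{proof}
Fix $X$, and let $\Phi_e$ list the partial $X$-computable functions.  We adopt the convention that a computation which has converged by stage $y$ has value less than $y$.

For each $e$ we define a sequence of bits $r_e(y)$, starting with $r_e(0)=0$.  Given the sequence up to $y$, let $t\leq y$ be the last stage at which it changed, or $0$ if it has not changed.  We change it at $y+1$ exactly if $\Phi_e(t)$ has converged by stage $y+1$.  If $\Phi_e$ is total then $r_e$ changes infinitely often, and after a change at $t$ it is constant on $[t,\Phi_e(t)]$.

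We also let the indices claim intervals, by a finite injury argument.  Each $e$ has a marker $m_e$, initially $0$, and initially holds no claim.  At stage $y+1$ we look for the least $e\leq y$ which holds no claim and for which $\Phi_e(m_e)$ has converged.  If there is one, it \emph{acts} by claiming $[m_e,y]$.  Every $e'>e$ then gives up any claim it holds and moves its marker to $y+1$.  The claims held at any one stage are pairwise disjoint.

For a fixed $e$, consider the binary string recording which of $0,\ldots,e$ hold claims.  It increases lexicographically when one of these indices acts, and is otherwise unchanged.  By $I\Sigma_1$ it reaches a greatest value, after which none of them acts.  If $\Phi_e$ is total, then from that point on $e$ holds a fixed claim, and this claim contains $[m_e,\Phi_e(m_e)]$.

For $x<y$, let $f(x,y)=r_e(y)$ if $e$ holds a claim containing $x$ at stage $y$, and let $f(x,y)=0$ if there is no such $e$.  Let $H$ be given by \CRT{} for $f$, and let $g(n)$ be the least element of $H$ which is at least $n$.  Suppose some $X$-computable function dominates $g$.  After a finite modification, we have a total $\Phi_e$ with $\Phi_e(n)\geq g(n)$ for all $n$.  Then $H$ meets every interval $[n,\Phi_e(n)]$.  So $H$ contains some $x$ in the final claim of $e$, and $r_e$ takes each of its two values infinitely often on $H$.  Since $f(x,y)=r_e(y)$ for almost all $y$, this contradicts the choice of $H$.
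\end{proof}

The second result shows that the overspill hypothesis in Theorem \ref{thm:topped} cannot be dropped, even for nonstandard models.  It combines Theorem \ref{thm:towsner} with the lexicographic order used in \cite{hs}.

\begin{theorem}\label{thm:enumeration}
Every countable model $\fM$ of \RCA{} has an $\omega$-extension $\fM'\vDash\RCA$ such that every $\omega$-extension of $\fM'$ satisfying $\RCA+\CADS$ also satisfies \COH.
\end{theorem}
\begin{proof}
List $M$ as $\{e_n\mid n\in\omega\}$.  By Theorem \ref{thm:towsner}, choose $\fM'$ containing a convergent $S$ with $\lim S=\{(n,e_n)\mid n\in\omega\}$.

We first approximate the list by a function in $\fM'$.  Given $n$ and $y$, call $x\leq y$ a candidate if $((n,x),y)\in S$.  Its \emph{start} is the least $t\geq x$ such that $((n,x),t')\in S$ for all $t'\in[t,y]$.  Let $e(n,y)$ be the least candidate with the earliest start, or $0$ if there is no candidate.  Fix a standard $n$, and choose $t_0\geq e_n$ with $((n,e_n),t)\in S$ for all $t\geq t_0$.  For each other $x\leq t_0$ there is a $t>t_0$ with $((n,x),t)\notin S$, and by $B\Sigma_1$ these $t$ can be found below a common bound.  Beyond that bound, $e_n$ is the only candidate with start at most $t_0$.  So $e(n,y)=e_n$ for almost all $y$.

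Now work in an $\omega$-extension satisfying $\RCA+\CADS$, and let a sequence of sets $R_i$ be given.  Let $\eta_y$ be the binary string of length $y$ whose $n$-th bit records whether $y\in R_{e(n,y)}$.  Order the numbers $y$ by comparing the strings $\eta_y$ lexicographically, padding with zeros and breaking ties numerically.  Let $H$ be stable for this order.  For a string $\tau$ of standard length, put $H_\tau=\{y\in H\mid\tau\subseteq\eta_y\}$.

It suffices to find an infinite $C$ which, for every standard $n$, is almost contained in a single $H_\tau$ with $|\tau|=n$.  Such a $C$ is almost contained in $R_{e_n}$ or its complement for every standard $n$, and the $e_n$ exhaust $M$.  If $H$ itself does not have this property, there are strings $\tau<\tau'$ of the same standard length with $H_\tau$ and $H_{\tau'}$ both infinite.  Every element of $H_\tau$ then has infinitely many successors in $H$, and so finitely many predecessors.  It follows that no two extensions of $\tau$ of the same standard length both give infinite sets, since the elements of the upper set would have infinitely many predecessors.  So $C=H_\tau$ works.
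\end{proof}

If $M$ is nonstandard, the model $\fM'$ has a $\Sigma_2$ injection of $M$ into a bounded set, and so fails $B\Sigma_2$.  The failure of $B\Sigma_2$ is therefore necessary for a model of $\RCA+\CADS$ to fail \OPT, but it is not sufficient.

\section{Conclusion}

Lemma \ref{lem:criterion} uses overspill for just one kind of formula, the one which counts disjoint infinite intervals.  Theorem \ref{thm:enumeration} shows that something of the sort is needed, but we do not know whether our construction is essentially the only one.

\begin{question}
Suppose the computable sets of a model of $I\Sigma_1$ satisfy \CADS.  Must every proper $\Sigma_3$ cut of the model contain a number $b$ such that some computable function with values below $b$ converges to a gap?
\end{question}

We have made no attempt to preserve any of the principles lying between $I\Sigma_1$ and $B\Sigma_2$.  A natural test case is the weak pigeonhole principle for $\Sigma_2$ functions, which is strictly weaker than $B\Sigma_2$ \cite{bcwwy}.

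\begin{question}
Does \CADS{} imply \OPT{} over \RCA{} together with the $\Sigma_2$ weak pigeonhole principle?
\end{question}

\end{document}
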